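\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Yamabe Equation on Analytic Manifolds]
{Convergent Expansions of Singular Solutions to the Yamabe Equation on Analytic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Hung, and Wu recently proved that singular solutions to the Yamabe equation on a flat punctured ball are given by convergent series and are parametrized by harmonic functions. We prove both assertions for every real analytic background metric. Our result covers all solutions asymptotic to a Fowler solution, and hence all nonremovable isolated singularities in dimensions $n\le 29$. For the equation prescribing an analytic scalar curvature $K$, we show that all such expansions converge if and only if the singular point is a critical point of $K$. The convergent expansions are free of logarithms for $n\le 6$, and this range of dimensions is sharp.
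\end{abstract}

\maketitle

\section{Introduction}

The study of isolated singularities of the Yamabe equation goes back to Caffarelli, Gidas, and Spruck \cite{CGS}, who treated the Euclidean background. In this paper, the background is a Riemannian metric $g$ near $0\in\R^n$, $n\ge3$, written in geodesic normal coordinates $x$. Set
$$a=\frac{n-2}2,\quad p=\frac{n+2}{n-2},\quad c_n=\frac{n(n-2)}4,\quad t=-\ln|x|,\quad \theta=\frac x{|x|}.$$
We consider positive solutions, in a punctured neighborhood of $0$, of
\begin{equation}\label{eq-main}
\Delta_gu+hu+c_nKu^p=0,\qquad K(0)=1.
\end{equation}
The Yamabe equation is the case $h=-\frac{n-2}{4(n-1)}R_g$ and $K=1$. Let $\xi$ be a positive periodic, possibly constant, solution of
\begin{equation}\label{eq-Fowler}
\xi''-a^2\xi+c_n\xi^p=0.
\end{equation}
We say that $u$ has the {\it leading term} $\xi$ if $|x|^au-\xi(t)=O(|x|^\gamma)$ for some $\gamma>0$.

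We begin with three known results. The first is due to Caffarelli, Gidas, and Spruck \cite{CGS} for flat metrics, to Marques \cite{Ma} for $n\le5$, to Xiong and Zhang \cite{XZ} for $n=6$, and to Z.-C. Han, Jiang, Wang, Xiong, and Zhang \cite{HJWXZ1} for $7\le n\le29$.

\smallskip\noindent
{\bf Theorem A.} {\it Assume that $g$ is flat, or that $g$ is smooth and $n\le29$. Then every positive solution of the Yamabe equation with a nonremovable singularity at $0$ has a leading term.}
\smallskip

For $n\ge30$, the conclusion holds if $|x|^au$ is bounded \cite{HJWXZ1}, and can fail otherwise \cite{HJWXZ2}. In the flat case, the next term was found by Korevaar, Mazzeo, Pacard, and Schoen \cite{KMPS}, and all further terms by Q. Han, X. Li, and Y. Li \cite{HLL}. Let $1=\rho_1<\rho_2<\cdots$ be the exponential decay orders of the linearization at $\xi$, where $\rho_i$ belongs to spherical harmonics of degree $i$. Let $\mathcal I$ be the set of their nonempty finite sums, with repetitions allowed.

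\smallskip\noindent
{\bf Theorem B.} {\it Let $g$ be flat and $u$ be a solution of the Yamabe equation with the leading term $\xi$. Then $u$ has an asymptotic expansion
\begin{equation}\label{eq-expansion}
|x|^au(x)\sim\xi(t)+\sum_{\mu\in\mathcal I}\sum_{q\ge0}c_{\mu q}(t,\theta)\,t^qe^{-\mu t},
\end{equation}
where the inner sums are finite and $c_{\mu q}$ is periodic in $t$.}
\smallskip

Let $X_i$ be the component of degree $i$ in the spherical harmonic decomposition of $c_{\rho_i0}(0,\cdot)$, and form the formal series
$$H_u(x)=\sum_{i\ge1}|x|^iX_i(\theta).$$
Up to the normalization of the $X_i$, the main result of Q. Han, Hung, and Wu \cite{HHW} reads as follows.

\smallskip\noindent
{\bf Theorem C.} {\it In the setting of Theorem B, the series \eqref{eq-expansion} contains no positive powers of $t$ and converges to $|x|^au$ near $0$. The map $u\mapsto H_u$ is a bijection from the germs of solutions with the leading term $\xi$ onto the germs of harmonic functions vanishing at $0$.}
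\smallskip

The proof of Theorem C removes small divisors by means of M\"obius transformations, and so is tied to the flat metric. For other metrics, a first order expansion appears in \cite{HJWXZ1} and a second order expansion of certain cylindrical solutions in \cite{HJWXZ2}. For flat metrics and variable $K$, Du and Yang \cite{DY} expanded solutions up to the vanishing order of $K-1$. We know of no convergence result in these settings.

From now on, {\it $g$, $h$, and $K$ are real analytic near $0$.} Every solution of \eqref{eq-main} with a leading term then has an expansion \eqref{eq-expansion}; see Proposition \ref{prop-asymptotic}. Our first two theorems extend the convergence and the parametrization in Theorem C.

\begin{theorem}\label{thm-convergence}
Assume $\nabla K(0)=0$, and let $u$ be a solution of \eqref{eq-main} with the leading term $\xi$. Then, for some $\epsilon>0$, the series \eqref{eq-expansion} converges absolutely and uniformly to $|x|^au$ in $B_\epsilon\setminus\{0\}$, together with all its derivatives in $(t,\theta)$.
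\end{theorem}

\begin{theorem}\label{thm-parametrization}
Assume $\nabla K(0)=0$, and let $\xi$ be any positive periodic solution of \eqref{eq-Fowler}. Then $u\mapsto H_u$ is a bijection from the germs of solutions of \eqref{eq-main} with the leading term $\xi$ onto the germs of Euclidean harmonic functions vanishing at $0$.
\end{theorem}

In view of Theorem A, these theorems describe all nonremovable isolated singularities of the Yamabe equation on analytic manifolds of dimension at most $29$. The remaining assertion of Theorem C, the absence of logarithms, extends to all analytic metrics exactly when $n\le6$.

\begin{theorem}\label{thm-log}
In the setting of Theorem \ref{thm-convergence}, $c_{\mu q}=0$ for all $q\ge1$ if either
\begin{itemize}
\item[(i)] $n\le6$, or
\item[(ii)] $\min\xi$ lies outside a countable set depending only on $n$.
\end{itemize}
On the other hand, for every $n\ge7$ there are an analytic metric and a solution of its Yamabe equation for which $c_{\rho_21}\neq0$.
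\end{theorem}

The hypothesis on $K$ cannot be removed, whatever $g$, $h$, and $\xi$ are. We say that \eqref{eq-expansion} {\it diverges} if there is no punctured ball about $0$ in which its terms are uniformly bounded.

\begin{theorem}\label{thm-divergence}
Assume $\nabla K(0)\neq0$. For every $\xi$, there are solutions of \eqref{eq-main} with the leading term $\xi$ whose expansions diverge. More precisely:
\begin{itemize}
\item[(i)] if $\xi$ is constant, the expansion of every solution with the leading term $\xi$ diverges;
\item[(ii)] in general, there is an integer $j_0$, depending only on the equation and $\xi$, such that the expansion of $u$ diverges unless $H_u$ is a polynomial of degree less than $j_0$.
\end{itemize}
\end{theorem}

We do not know whether the exceptions allowed in (ii) ever occur.

We now describe the proofs. A term $|x|^\mu Y(\theta)$, with $Y$ a spherical harmonic of degree $i$, is $|x|^{\mu-i}$ times a harmonic polynomial. We call $\mu-i$ its {\it level}. The level measures vanishing along the complex cone $\{x\cdot x=0\}$, and we order the expansion by levels as well as by exponents. This is in the spirit of Hadamard's construction of elementary solutions \cite{Ha}, and of convergence proofs for boundary expansions \cite{HJ,Ki}.

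The harmful small divisors come from terms of level zero. In the flat case these are generated by $X_1$ alone, and the idea of removing $X_1$ by a transformation is taken from \cite{HHW}. In our case, Taylor coefficients of $g$ and $K$ of every order produce such terms. We remove all of them by an explicit change of variables, which plays the role of conformal normal coordinates \cite{LP} along the complex cone. The only obstruction to it is $\nabla K(0)$.

The transformed equation is still a second order perturbation of the flat one, whereas the inverse of the linearized operator gains only one derivative in the relevant norms. However, the perturbation raises the level by two. We use weights of Cauchy--Kovalevskaya type to exchange this gain for the missing derivative. When $\nabla K(0)\neq0$, we restrict the expansion to a line in the complex cone. The restricted equation has a symmetry, which reduces it to a recursion with factorially growing solutions.

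The sections are arranged as follows. Section \ref{sec-linear} treats the linearized equation, and Section \ref{sec-asymptotic} relates solutions to formal series. Section \ref{sec-normal} constructs the change of variables. Theorems \ref{thm-convergence} and \ref{thm-parametrization} are proved in Section \ref{sec-convergence}, Theorem \ref{thm-log} in Section \ref{sec-log}, and Theorem \ref{thm-divergence} in Section \ref{sec-divergence}. The main steps toward convergence are Proposition \ref{prop-normal} and Theorems \ref{thm-construction} and \ref{thm-data}.

\section{Exponential Decay Orders and Linear Equations}\label{sec-linear}

In this section, we recall the Floquet theory of the linearized operator and invert this operator on formal series.

Fix $\xi$, and recall that $0<\xi<1$. Periodic functions have the period $T$ of $\xi$; if $\xi$ is constant, periodic means constant. A bar denotes the mean over a period, and $\Z_+=\{0,1,2,\ldots\}$. Let $\E_i$ be the space of spherical harmonics of degree $i$ and $\Pi_i$ be the projection onto it. For a function $f(t,\theta)$, we write $f_i=\Pi_if$. Set
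$$V=c_np\,\xi^{p-1},\qquad \cL=\partial_t^2+\Delta_\theta-a^2+V,\qquad L_i=\partial_t^2-(i+a)^2+V.$$
Then $0<V<(a+1)(a+2)$, and $\cL$ acts as $L_i$ on $\E_i$-valued functions. The following facts are proved in \cite[Section 2]{HHW}; see \cite{KMPS,MP} for earlier versions.

\begin{lemma}\label{lem-Floquet}
For $i\ge1$, $\operatorname{Ker}L_i$ has a basis $\psi_i^\pm=e^{\mp\rho_it}p_i^\pm$, with $p_i^\pm$ periodic and $p_i^\pm(0)=1$. Set $\delta_i=\rho_i-i$ and $W_i=\psi_i^+(\psi_i^-)'-(\psi_i^+)'\psi_i^-$. Then:
\begin{itemize}
\item[(i)] $C^{-1}\le p_i^\pm\le C$ and $C^{-1}i\le W_i\le Ci$, with $C$ independent of $i$;
\item[(ii)] $\rho_1=1$, and $p_1^\pm$ is a positive multiple of $a\xi\mp\xi'$;
\item[(iii)] $\delta_i$ increases strictly to $a$, and $\rho_i^2\le(i+a)^2-\min V$;
\item[(iv)] $\delta_j+\delta_k>\delta_{j+k}$ for $j,k\ge2$.
\end{itemize}
If $\xi$ is nonconstant, $\operatorname{Ker}L_0$ has a basis $p_0^+$, $ctp_0^++p_0^-$ with $p_0^\pm$ periodic. If $\xi$ is constant, then $L_0=\partial_t^2+n-2$ and $\rho_2=\sqrt{n+2}$.
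\end{lemma}

We put $\rho_0=\delta_0=0$ and
$$\eta=\tfrac12\min\{\delta_2,1\}.$$
Fix $\sigma_0\in(0,1]$ such that $\xi$ is holomorphic, with positive real part, near the strip $\Sigma=\{|\operatorname{Im}t|\le\sigma_0\}$. Then
\begin{equation}\label{eq-strip}
|\psi_i^\pm|+i^{-1}|(\psi_i^\pm)'|\le Ce^{\mp\rho_i\operatorname{Re}t}\quad\text{in }\Sigma.
\end{equation}
Indeed, $r=-(\psi_i^\pm)'/\psi_i^\pm$ is periodic on $\R$ and satisfies
\begin{equation}\label{eq-Riccati}
r'=r^2-(i+a)^2+V.
\end{equation}
Evaluation at the extrema gives $|r|\le i+a$, and hence \eqref{eq-strip} on $\R$. On a vertical segment, $y(s)=\psi_i^\pm(t+\sqrt{-1}\,s)$ satisfies $y''+(i+a)^2y=Vy$. The logarithmic derivative of $|y'|^2+(i+a)^2|y|^2$ is therefore bounded independently of $i$, and \eqref{eq-strip} follows.

We use two kernels. For $i\ge0$, let $\Gamma_i(\cdot,s)\in\operatorname{Ker}L_i$ have value $0$ and derivative $-1$ at $s$. For $i\ge1$, let $G_i(t,s)$ equal $-\psi_i^-(t)\psi_i^+(s)/W_i$ if $s-t\ge0$, and $-\psi_i^+(t)\psi_i^-(s)/W_i$ if $s-t\le0$. Both $\int_t^\infty\Gamma_i(t,s)f(s)\,ds$ and $\int_{t_0}^\infty G_i(t,s)f(s)\,ds$ solve $L_iy=f$ when $f$ decays fast enough. By Lemma \ref{lem-Floquet} and \eqref{eq-strip}, for $t\in\Sigma$,
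\begin{equation}\label{eq-kernels}
\begin{aligned}
(1+i)|\Gamma_i(t,t+s)|+|\partial_1\Gamma_i(t,t+s)|&\le C(1+s)e^{\rho_is},&&s\ge0,\\
(1+i)|G_i(t,t+s)|+|\partial_1G_i(t,t+s)|&\le Ce^{-\rho_i|s|},&&s\in\R\setminus\{0\}.
\end{aligned}
\end{equation}
For fixed $s$, these kernels are periodic in $t$.

Give $\mathbb S^{n-1}$ total measure one, and set $\|Y\|=2^n(1+i)^n\|Y\|_{L^2}$ for $Y\in\E_i$.

\begin{lemma}\label{lem-product}
Let $X\in\E_j$ and $Y\in\E_k$ with $j\le k$. Then $\sup|X|\le\|X\|$, and $\Pi_i(XY)$ vanishes unless $i$ is one of the $j+1$ numbers $k-j,k-j+2,\ldots,k+j$. Moreover,
$$\|\Pi_i(XY)\|\le(j+1)^{-1}\|X\|\|Y\|.$$
\end{lemma}

\begin{proof}
The range of $i$ is classical. Since $\dim\E_j\le(1+j)^{n-1}$, we have $\sup|X|\le(1+j)^{(n-1)/2}\|X\|_{L^2}$. The estimate now follows from $1+i\le2(1+k)$.
\end{proof}

Consequently, a norm of the form $\sum_i\sup_t\omega_i(t)\|f_i(t)\|$ is submultiplicative as soon as $\omega_i\le\omega_j\omega_k$ for $i\le j+k$. All product estimates below are obtained in this way.

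\begin{definition}
A {\it term of type $(\mu,i)$} is a function
$$f=e^{-\mu t}\sum_{q=0}^dt^qP_q(t),$$
where each $P_q$ is an analytic periodic function with values in $\E_i$. We call $\mu$ its {\it exponent}, $\ell=\mu-i$ its {\it level}, and the least possible $d$ its {\it polynomial degree}. For $0<\sigma\le\sigma_0$, set
$$\|f\|_\sigma=\sum_q\Big(\frac4\eta\Big)^q\sup_{|\operatorname{Im}t|\le\sigma}\|P_q(t)\|,\qquad
\|f\|^{(2)}_\sigma=\sum_{k=0}^2(1+i)^{2-k}\|\partial_t^kf\|_\sigma.$$
A {\it formal series} is a sum $\Phi=\sum\Phi_{\mu,i}$ of terms with $\mu\ge0$, only finitely many of which have exponents below any given bound. It is {\it analytic} if its terms satisfy $\ell\ge0$ and $d\le C\mu$, and $\sum\eps^\mu\|\Phi_{\mu,i}\|_\sigma<\infty$, for some $C,\eps,\sigma>0$.
\end{definition}

An analytic series converges absolutely and uniformly for large $t$, with all its derivatives, and it is the asymptotic expansion of its sum. This follows from $t^qe^{-\mu t}\le(t^Ce^{-t})^\mu$, $i\le\mu$, and Cauchy's estimates. The Taylor series of an analytic function of $x$ is an analytic series with levels in $2\Z_+$. By Lemma \ref{lem-product}, {\it the product of terms of levels $\ell_1$ and $\ell_2$ has its levels in $\ell_1+\ell_2+2\Z_+$.}

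\begin{lemma}\label{lem-inverse}
Let $f$ be a term of type $(\mu,i)$, with $\mu>0$, level $\ell$, and polynomial degree $d$. There is a unique term $y=\cL^{-1}f$ of the same type such that $L_iy=f$ and, in the case $\ell=\delta_i$, $y(0)=0$.
\begin{itemize}
\item[(i)] If $\ell=\delta_i$, then $y$ has polynomial degree at most $d+1$. If also $d=0$, the coefficient of $t$ in $y$ is $-W_i^{-1}\,\overline{\psi_i^-f}\,\psi_i^+$.
\item[(ii)] If $|\ell-\delta_i|\ge\kappa$ with $\kappa\in(0,1]$, then $y$ has polynomial degree $d$ and
$$\|y\|^{(2)}_{\sigma_0}\le C_d(1+i)\kappa^{-d-2}\|f\|_{\sigma_0}.$$
\item[(iii)] If $\ell\ge2a$ and $d\le\ell/\eta$, then $\|y\|^{(2)}_{\sigma_0}\le C(\mu/\ell)\|f\|_{\sigma_0}$, with $C$ depending only on $n$, $\xi$, and $\sigma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\mu-\rho_i=\ell-\delta_i$. Uniqueness follows from Lemma \ref{lem-Floquet}. If $\mu=\rho_i$, add a suitable element of $\psi_i^+\E_i$ to
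$$-\frac{\psi_i^+(t)}{W_i}\int_0^t\psi_i^-f\,ds-\frac{\psi_i^-(t)}{W_i}\int_t^\infty\psi_i^+f\,ds.$$
This gives (i). If $\mu>\rho_i$, take $y(t)=\int_0^\infty\Gamma_i(t,t+s)f(t+s)\,ds$. If $\mu<\rho_i$, take $y(t)=\int_\R G_i(t,t+s)f(t+s)\,ds$. By the binomial theorem,
$$\|f(\cdot+s)\|_{\sigma_0}\le e^{-\mu s}(1+\eta|s|/4)^d\|f\|_{\sigma_0}.$$
Hence \eqref{eq-kernels} yields
$$(1+i)\|y\|_{\sigma_0}+\|y'\|_{\sigma_0}\le C\|f\|_{\sigma_0}\int_0^\infty(1+s)(1+\eta s/4)^de^{-|\ell-\delta_i|s}\,ds,$$
and the equation gives $\|y''\|_{\sigma_0}\le C(1+i)^2\|y\|_{\sigma_0}+\|f\|_{\sigma_0}$. This proves (ii). In (iii), we have $\ell\ge1$, $\ell-\delta_i\ge\ell/2$, and $(1+\eta s/4)^d\le e^{\ell s/4}$. The integral is then at most $C/\ell$, and $1+(1+i)/\ell\le2\mu/\ell$.
\end{proof}

\section{Asymptotic Expansions}\label{sec-asymptotic}

In this section, we adapt the arguments of \cite{HLL,HL} to variable coefficients. To allow changes of variables, we consider equations
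\begin{equation}\label{eq-general}
Au+c_nKu^p=0,
\end{equation}
where $A$ is a second order linear operator with real analytic coefficients whose principal part at $0$ is $\Delta$, and $K$ is analytic with $K(0)=1$. For $\varphi=|x|^au-\xi$, the equation becomes
\begin{equation}\label{eq-cylinder}
\cL\varphi=\cN(\varphi):=F(\varphi)-\cQ(\xi+\varphi)-c_n(K-1)(\xi+\varphi)^p.
\end{equation}
Here $F(\varphi)=\sum_{k\ge2}F_k\varphi^k$, with $F_k=-c_n\binom pk\xi^{p-k}$ bounded by $C^k$ in $\Sigma$, and
$$\cQ=|x|^{a+2}(A-\Delta)|x|^{-a}=\sum_{m\ge1}e^{-mt}\sum_{k=0}^2\cQ_{mk}\partial_t^k.$$
Each $\cQ_{mk}$ is a differential operator on $\mathbb S^{n-1}$, and
\begin{equation}\label{eq-Q}
\sum_i\|\Pi_i\cQ_{mk}\|_{\E_j\to\E_i}\le C^m(1+j)^{2-k}.
\end{equation}
To see this, write $\partial_{x_k}=e^t(-\theta_k\partial_t+\sum_l\theta_lR_{lk})$ with $R_{lk}=x_l\partial_{x_k}-x_k\partial_{x_l}$. The field $R_{lk}$ preserves $\E_j$ and has norm at most $j$ there. The homogeneous parts of degree $m$ of the coefficients of $A$ are bounded by $C^{m+1}$ on the sphere. Thus \eqref{eq-Q} follows from Lemma \ref{lem-product}.

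A {\it formal solution} is a formal series $\Phi$ with positive exponents such that $\cL\Phi=\cN(\Phi)$. Its {\it data} are $X_i=\Phi_{\rho_i,i}|_{t=0}\in\E_i$, $i\ge1$. If a formal solution is analytic, then by absolute convergence its sum solves \eqref{eq-cylinder} for large $t$.

\begin{lemma}\label{lem-formal}
Every sequence $X_i\in\E_i$ is the data of exactly one formal solution $\Phi$. It satisfies
\begin{equation}\label{eq-recursion}
\Phi=\sum_{i\ge1}X_i\psi_i^++\cL^{-1}\cN(\Phi).
\end{equation}
Its exponents lie in $\mathcal I$, its coefficients are holomorphic near $\Sigma$, and its terms with exponents less than $\rho_j$ depend only on $X_1,\ldots,X_{j-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-inverse}, being a formal solution with data $X_i$ is equivalent to \eqref{eq-recursion}. If $\mu_0$ is the least exponent of $\Phi$, the right-hand side has exponents at least $\min\{1,2\mu_0\}$. So $\mu_0\ge1$. The terms of $\cN(\Phi)$ with exponents at most $M+1$ then involve only the terms of $\Phi$ with exponents at most $M$. All assertions follow by induction on $M$.
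\end{proof}

Let $O_\gamma$ be the class of smooth functions, defined for large $t$, which are $O(e^{-\gamma t})$ together with each of their derivatives.

\begin{proposition}\label{prop-asymptotic}
Let $u$ be a solution of \eqref{eq-general} with the leading term $\xi$. There is a unique formal solution $\Phi$ such that $\varphi-\sum_{\mu\le\gamma}\Phi_{\mu,i}\in O_\gamma$ for every $\gamma$. Two solutions with the same $\Phi$ coincide near $0$.
\end{proposition}

\begin{proof}
We use \cite[Lemma A.8]{HLL}, combined with interior estimates: if $w\to0$ uniformly as $t\to\infty$, and $\cL w\in O_\gamma$ with $\gamma>0$ different from all $\rho_i$, then $w-\sum_{0<\rho_i<\gamma}Z_i\psi_i^+\in O_\gamma$ for some $Z_i\in\E_i$.

By interior estimates for $\cL+\cQ$, we have $\varphi\in O_{\gamma_0}$ for some $\gamma_0\in(0,1)$. Suppose $\varphi-\Phi'\in O_\gamma$ for some $\gamma\ge\gamma_0$ and some finite sum of terms $\Phi'$. Then $\cN(\varphi)-\cN(\Phi')\in O_{\gamma+\gamma_0}$. By Taylor's formula, $\cN(\varphi)-f\in O_{\gamma+\gamma_0}$ for a finite sum $f$ of terms with positive exponents. Applying the quoted result to $\varphi-\cL^{-1}f$, we improve $\gamma$ to $\gamma+\gamma_0/2$. A finite sum of terms in $O_\gamma$ has no exponents below $\gamma$. Hence these approximations stabilize to a unique formal series, which is a formal solution.

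If $u$ and $\widetilde u$ have the same $\Phi$, then $w=u-\widetilde u$ extends smoothly to $0$ and vanishes there to infinite order. It satisfies $|A_0w|\le C|x|^{-2}|w|+C|\nabla w|$, where $A_0$ is the principal part of $A$. Regbaoui \cite{Re} proved that, for a real elliptic $A_0$ with Lipschitz coefficients, the inequality $|A_0w|\le C_1|x|^{-2}|w|+C_2|x|^{-1}|\nabla w|$ has the strong unique continuation property at $0$ if $C_2$ is small. Thus $w=0$ near $0$.
\end{proof}

The next result is needed only for Theorem \ref{thm-divergence}. Compare \cite{DY,HL}.

\begin{proposition}\label{prop-finite}
For any $j$, the data $X_1,\ldots,X_j$ of a solution of \eqref{eq-general} with the leading term $\xi$ can be prescribed arbitrarily.
\end{proposition}

\begin{proof}
Fix $\gamma>\rho_j$ different from all $\rho_i$. Let $\Phi'$ consist of the terms with exponents at most $\gamma+1$ of a formal solution with the given data. Then $\cN(\Phi')-\cL\Phi'\in O_{\gamma+1}$. Set $|f|=\sum_i\sup_{t\ge t_0}e^{\gamma t}\|f_i\|$, and define $|y|^{(2)}$ likewise with $\sum_{k\le2}(1+i)^{2-k}\|\partial_t^ky_i\|$ in place of $\|f_i\|$. Define a right inverse $\cR$ of $\cL$ by using $\int_t^\infty\Gamma_if_i$ if $\rho_i<\gamma$, and $\int_{t_0}^\infty G_if_i$ otherwise. Since $|\rho_i-\gamma|\ge c(1+i)$, \eqref{eq-kernels} gives $|\cR f|^{(2)}\le C|f|$ with $C$ independent of $t_0$.

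Consider $y\mapsto\cR(\cN(\Phi'+y)-\cL\Phi')$ on the ball $|y|^{(2)}\le1$. By \eqref{eq-Q} and Lemma \ref{lem-product}, its value at $0$ and its Lipschitz constant tend to zero as $t_0\to\infty$. For large $t_0$ it has a fixed point $y$, and $\varphi=\Phi'+y$ is the required solution.
\end{proof}

\section{Normal Forms}\label{sec-normal}

In this section, we construct the substitute for the M\"obius transformations. Let $E=x\cdot\nabla$. We write $\equiv$ for congruence of analytic germs modulo the ideal generated by $|x|^2$. This ideal is preserved by $E$.

\begin{definition}
The operator $A$ in \eqref{eq-general} is {\it adapted} if, for all $\nu\in\R$ and all analytic germs $f$,
\begin{equation}\label{eq-adapted}
|x|^{2-\nu}A(|x|^\nu f)\equiv\nu(\nu+2a+2E)f.
\end{equation}
\end{definition}

\begin{lemma}\label{lem-raise}
If $A$ is adapted, then $\cQ_{mk}\E_j\subset\bigoplus_{l\ge1}\E_{j+m-2l}$, where $\E_i=0$ for $i<0$. Thus $\cQ$ maps a term of level $\ell$ to terms with levels in $\ell+2+2\Z_+$.
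\end{lemma}

\begin{proof}
The Laplacian satisfies \eqref{eq-adapted}. So $|x|^{-\nu}(A-\Delta)(|x|^\nu Y)$ is analytic for every homogeneous harmonic polynomial $Y$ of degree $j$. The restriction to the sphere of its homogeneous part of degree $j+m-2$ is $\sum_k(-a-\nu-j)^k\cQ_{mk}Y$. Since $\nu$ is arbitrary, each $\cQ_{mk}Y$ is the restriction of a homogeneous polynomial of that degree.
\end{proof}

A substitution $u=\Omega\cdot\widetilde u\circ\Psi$ is called {\it admissible} if $\Omega$, $\Psi$, and $\Lambda=|\Psi|^2/|x|^2$ are analytic near $0$, $\Omega(0)=1$, and $\Psi(x)=x+O(|x|^2)$. Admissible substitutions form a group and preserve leading terms. For $v=|x|^au$ and $\widetilde v=|x|^a\widetilde u$, the substitution reads
$$v=\cT\widetilde v:=\Omega\Lambda^{-a/2}\,\widetilde v(t+\chi,\theta+\Theta),\qquad
\chi=-\tfrac12\ln\Lambda,\quad\Theta=\frac{\Lambda^{-1/2}\Psi-x}{|x|}.$$

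\begin{lemma}\label{lem-change}
Let $f$ be a term with exponent $\mu$, level $\ell$, and polynomial degree $d$. The expansion of $\cT f-f$ consists of terms with exponents in $\mu+1+\Z_+$, levels in $\ell+2\Z_+$, and polynomial degrees at most $d$. Moreover, $\cT$ maps analytic series to analytic series.
\end{lemma}

\begin{proof}
Extend $f(t,\cdot)$ to $\R^n$ as a homogeneous harmonic polynomial of degree $i=\mu-\ell$. Taylor's formula gives
$$\cT f=\Omega\Lambda^{-a/2}\sum_{k\ge0}\sum_{|\alpha|\le i}\frac{\chi^k\Theta^\alpha}{k!\,\alpha!}\,\partial_t^k\partial_\theta^\alpha f.$$
The series $\Omega\Lambda^{-a/2}-1$, $\chi$, and $\Theta$ have positive integer exponents and polynomial degree zero. The first two have levels in $2\Z_+$, and $\Theta$ has levels in $-1+2\Z_+$. Since $\partial_\theta^\alpha f$ is a term of level $\ell+|\alpha|$, the first assertion follows.

A homogeneous harmonic polynomial $Y$ of degree $i$ is bounded by $C^{i+1}\|Y\|$ on any fixed bounded subset of $\mathbb C^n$. So, if $i\le\mu$ and $d\le C\mu$, Cauchy's estimates give
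$$\|\partial_t^k\partial_\theta^\alpha f\|_{\sigma/2}\le C^{\mu+1}(2/\sigma)^kk!\,\alpha!\,\|f\|_\sigma.$$
The norm $\sum\eps^\mu\|\Phi_{\mu,i}\|_{\sigma/2}$ is submultiplicative. For small $\eps$, it is at most $\sigma/4$ on $\chi$ and at most $1/2$ on each component of $\Theta$. On $\cT f$ it is then at most $C^{\mu+1}\eps^\mu\|f\|_\sigma$. Summing over the terms of an analytic series proves the second assertion.
\end{proof}

A series is a formal solution exactly when its partial sums solve the equation up to errors in $O_\gamma$ with $\gamma\to\infty$. Therefore, if an admissible substitution relates two equations of the form \eqref{eq-general}, then $\xi+\Phi=\cT(\xi+\widetilde\Phi)$ defines a bijection between their formal solutions. It is compatible with the expansions of actual solutions.

\begin{proposition}\label{prop-normal}
{\rm(i)} Let $J=\sqrt{\det g}$. The substitution $u=J^{-1/2}\widetilde u$ turns \eqref{eq-main} into an equation \eqref{eq-general} with an adapted operator, and does not change $\nabla K(0)$.

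{\rm(ii)} Suppose that $A$ is adapted and $\nabla K(0)=0$. For every $b\in\R^n$, an admissible substitution turns \eqref{eq-general} into $\widetilde A\widetilde u+c_n\widetilde u^p=0$, with $\widetilde A$ adapted and
$$\widetilde X_1=X_1+(a\xi(0)-\xi'(0))\,b\cdot\theta.$$
\end{proposition}

\begin{proof}
(i) By the Gauss lemma,
$$|x|^{2-\nu}\Delta_g(|x|^\nu f)=\nu(\nu+2a+E\ln J+2E)f+|x|^2\Delta_gf.$$
Hence $J^{1/2}(\Delta_g+h)J^{-1/2}$ is adapted. The function $K$ is replaced by $KJ^{-1/a}$, and $J=1+O(|x|^2)$.

(ii) Write $K=1+\sum_{m\ge2}K_m$ with $K_m$ homogeneous of degree $m$. Define an analytic germ $\lambda$ by
$$\frac1\lambda=1+2b\cdot x-\sum_{m\ge2}\frac{K_m}{m-1}.$$
Then $(1-E)\lambda^{-1}=K$, that is,
\begin{equation}\label{eq-lambda}
1+E\ln\lambda=K\lambda.
\end{equation}
Choose an analytic vector field $\beta$ with $\lambda=1-2x\cdot\beta$, and set
$$\Psi=\lambda x+|x|^2\beta,\qquad\Omega=\lambda^a.$$
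A direct computation gives $\Lambda=\lambda+|x|^2|\beta|^2$, so this substitution is admissible. Define $\widetilde A$ by
$$(\widetilde Af)\circ\Psi=K^{-1}\lambda^{-a-2}A(\lambda^af\circ\Psi).$$
Since $ap=a+2$, the new equation is $\widetilde A\widetilde u+c_n\widetilde u^p=0$.

We have $\Lambda\equiv\lambda$ and $f\circ\Psi\equiv f(\lambda x)$. With $y=\Psi(x)$, \eqref{eq-adapted} yields
\begin{align*}
|y|^{2-\nu}\widetilde A(|y|^\nu f)
&=K^{-1}\lambda^{-a-2}\Lambda^{1-\nu/2}|x|^{2-\nu}A\big(|x|^\nu\Lambda^{\nu/2}\lambda^af\circ\Psi\big)\\
&\equiv K^{-1}\lambda^{-1-a-\nu/2}\,\nu(\nu+2a+2E)\big(\lambda^{a+\nu/2}f(\lambda x)\big)\\
&=\frac{1+E\ln\lambda}{K\lambda}\,\nu\big[(\nu+2a+2E)f\big](\lambda x).
\end{align*}
By \eqref{eq-lambda}, and since $|x|^2$ and $|y|^2$ generate the same ideal, $\widetilde A$ is adapted. Finally, $\cT\xi=\xi-(a\xi-\xi')\,b\cdot x+O(|x|^2)$, which gives the relation between $X_1$ and $\widetilde X_1$.
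\end{proof}

We say that a solution, or a formal solution, of \eqref{eq-general} is {\it normalized} if $A$ is adapted, $K=1$, and $X_1=0$. If $\nabla K(0)=0$, Proposition \ref{prop-normal} and Lemma \ref{lem-Floquet}(ii) show that every solution and every formal solution of \eqref{eq-main} can be normalized by an admissible substitution.

\section{Convergence of the Expansions}\label{sec-convergence}

In this section, we prove Theorems \ref{thm-convergence} and \ref{thm-parametrization}. We first treat the normalized case.

\subsection{Preparation}

Let $\cS$ be the set of nonempty finite sums of the numbers $2,\delta_2,\delta_3,\ldots$, with repetitions allowed, and put $\cS'=\{2\}\cup(\cS+\cS)$. Every element of $\cS$ is at least $2\eta$. Let $\cS_j$ consist of $0$ and the finite sums of $2,\delta_2,\ldots,\delta_{j-1}$.

\begin{lemma}\label{lem-divisors}
There is $c>0$ such that $|\ell-\delta_i|\ge c/(1+i)$ whenever $\ell\in\cS'$, $i\ge0$, and $\ell\neq\delta_i$. There is also $I\ge2$ such that $\delta_I+\eta>a$, and $\delta_j\notin\cS'\cup\cS_j$ for all $j>I$.
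\end{lemma}

\begin{proof}
If a sum of at least two generators is at most $a+\eta$, each summand lies in $[2\eta,a-\eta]$. This interval contains finitely many generators. Hence $\cS'\cap[0,a+\eta]$ is finite. The first assertion is clear for $\ell>a+\eta$. For each remaining $\ell\neq a$, it follows from $\delta_i\to a$. For $\ell=a$ and $i\ge1$, Lemma \ref{lem-Floquet}(iii) gives $a-\delta_i\ge\min V/(2i+2a)$. The second assertion follows from the same finiteness, since $\delta_j$ increases strictly and $\cS_j\subset\cS'\cup\{0,\delta_2,\ldots,\delta_{j-1}\}$.
\end{proof}

\begin{lemma}\label{lem-levels}
Let $A$ be adapted and $\Phi$ be a formal solution.
\begin{itemize}
\item[(i)] The terms of $\Phi$ with exponents less than $\rho_j$ have levels in $\cS_j$. For $j>I$, admissible substitutions do not change $X_j$.
\item[(ii)] If $\Phi$ is normalized, its terms satisfy $\ell\in\cS$ and $d\le\ell/\eta-1$, and the terms of $\cN(\Phi)$ satisfy $\ell\in\cS'$ and $d\le\ell/\eta-2$.
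\end{itemize}
\end{lemma}

\begin{proof}
The term $X_i\psi_i^+$ has level $\delta_i$, and $\cL^{-1}$ preserves levels. The first assertion of (i) follows from \eqref{eq-recursion} by induction on the exponent, using Lemma \ref{lem-raise} and the rule for products. By Lemma \ref{lem-change}, $\cT$ sends $\xi$ and the terms with exponents less than $\rho_j$ to terms with levels in $\cS_j$. For $j>I$, none of these has type $(\rho_j,j)$. This proves (i).

For (ii), note that $\cN(\Phi)=F(\Phi)-\cQ\Phi-\cQ\xi$, and argue again by induction. The terms $X_i\psi_i^+$, $i\ge2$, have the stated property. A product of two or more terms with that property has $\ell\in\cS'$ and $d\le\ell/\eta-2$. By Lemma \ref{lem-raise} and $\eta\le1$, the same holds for the image under $\cQ$ of such a term or of $\xi$. Finally, $\cL^{-1}$ raises $d$ by at most one.
\end{proof}

\subsection{Construction of Solutions}

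\begin{theorem}\label{thm-construction}
A normalized formal solution $\Phi$ is analytic if $\|X_i\|\le C^i$ for all $i$.
\end{theorem}

\begin{proof}
{\it Step 1. We introduce weighted norms and estimate $\cN$.} For $0\le\ell\le\mu$, define
$$\omega(\mu,\ell)=\eps^\mu\sup_{0<y\le1}y^\ell e^{-\mu y}.$$
Then $(\eps/e)^\mu\le\omega\le\eps^\mu$, $\omega$ is nonincreasing in $\ell$, and $\omega(\mu_1+\mu_2,\ell_1+\ell_2)\le\omega(\mu_1,\ell_1)\omega(\mu_2,\ell_2)$. If $\mu'\ge\mu$ and $\ell+1\le\ell'\le\mu'$, the supremum for $(\mu',\ell')$ is attained at $y=\ell'/\mu'$. Hence
\begin{equation}\label{eq-gain}
\frac{\mu'}{\ell'}\,\omega(\mu',\ell')=\eps^{\mu'}y^{\ell'-1}e^{-\mu'y}\le\eps^{\mu'-\mu}\omega(\mu,\ell).
\end{equation}
For a series $f$ with levels in $\cS$, set
$$N_\eps(f)=\sum\omega(\mu,\ell)\|f_{\mu,i}\|^{(2)}_{\sigma_0},\qquad
N^*_\eps(f)=\sum\frac\mu\ell\,\omega(\mu,\ell)\|f_{\mu,i}\|_{\sigma_0}.$$
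If $N_\eps(f)$ is finite for one $\eps$, it tends to zero as $\eps\to0$. We claim that, when $\eps$ and $N_\eps(f)$ are small,
\begin{equation}\label{eq-N}
N^*_\eps(\cN(f))\le C\eps+CN_\eps(f)^2,
\end{equation}
with $C$ and the smallness threshold independent of $\eps$ and $f$. Indeed, \eqref{eq-Q}, Lemma \ref{lem-raise}, and \eqref{eq-gain} give
$$N_\eps^*(\cQ(\xi+f))\le\sum_{m\ge1}(C\eps)^m\big(C+N_\eps(f)\big).$$
Next, $\mu/\ell=1+i/\ell\le C(1+i)$. The norm $\sum(1+i)\omega(\mu,\ell)\|f_{\mu,i}\|_{\sigma_0}$ is submultiplicative and is at most $N_\eps(f)$. Therefore $N^*_\eps(F(f))\le\sum_{k\ge2}C^kN_\eps(f)^k$. This proves \eqref{eq-N}.

{\it Step 2. We estimate the terms of bounded level.} Let $\Phi_{[L]}$ be the sum of the terms of $\Phi$ with levels at most $L$. We claim that $N_\eps(\Phi_{[L]})<\infty$ for some $\eps=\eps(L)$. This is trivial for $L=0$. Assume it for $L$.

The terms of $\cN(\Phi)$ with levels at most $L+\eta$ are those of $\cN(\Phi_{[L]})$. By \eqref{eq-N}, their sum has finite $N_\eps^*$ norm for small $\eps$. By Lemma \ref{lem-levels}(ii), their polynomial degrees are bounded and their levels lie in $\cS'$. By Lemma \ref{lem-divisors}, only finitely many of them have $\ell=\delta_i$. On the others, Lemmas \ref{lem-inverse}(ii) and \ref{lem-divisors} show that $\cL^{-1}$ loses at most a fixed power of $1+i$. Since $i\le\mu$, this loss is absorbed by halving $\eps$. Finally, $N_\eps(\sum X_i\psi_i^+)<\infty$ for small $\eps$, by the hypothesis and \eqref{eq-strip}. Thus \eqref{eq-recursion} gives the claim for $L+\eta$, and hence for all $L$.

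{\it Step 3. We estimate the remaining terms.} Let $n_M$ be the $N_\eps$ norm of the finite sum of the terms of $\Phi$ with exponents at most $M$. At levels above $2a$, \eqref{eq-recursion} reads $\Phi=\cL^{-1}\cN(\Phi)$. So, as long as $n_M$ is small, Lemmas \ref{lem-inverse}(iii) and \ref{lem-levels}(ii) and \eqref{eq-N} give
$$n_{M+1}\le\big(N_\eps(\Phi_{[2a]})+C\eps\big)+Cn_M^2,\qquad n_0=0.$$
By Step 2, the quantity $s_\eps$ in parentheses tends to zero with $\eps$. For small $\eps$, induction yields $n_M\le2s_\eps$ for all $M$. Hence $N_\eps(\Phi)<\infty$. Since $\omega\ge(\eps/e)^\mu$ and $d\le\mu/\eta$, the series $\Phi$ is analytic.
\end{proof}

\subsection{Estimates of the Data}

The first step of the next proof uses a boundary value problem for the modes $i\ge2$, as in \cite{HHW,MP}. The weights give a radius of analyticity that grows with $t$, a device familiar from \cite{FT}.

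\begin{theorem}\label{thm-data}
The data of a normalized solution $\varphi$ satisfy $\|X_i\|\le C^i$ for all $i$.
\end{theorem}

\begin{proof}
For $\ell>0$, write $f\in\cK_\ell$ if there are $C$ and $t_1$ such that
$$\|f_i(t)\|\le C^{i+1}e^{-(i+\ell)t}\quad\text{for all }i\ge0\text{ and }t\ge t_1.$$
Write $f\in\cK_\ell^2$ if $f,\partial_tf,\partial_t^2f\in\cK_\ell$.

{\it Step 1. We prove $\varphi\in\cK^2_\eta$.} Take $t_0$ large and put $\tau=t-t_0$. For $M\in\{1,\infty\}$, define
$$\omega_i(t)=\exp\big\{\eta\tau+\min\{i,M\}(\tau-1+e^{-\tau})\big\},\qquad b_i(t)=\eta+ie^{-\tau},$$
and
$$|y|_M=\sum_i\sup_{t\ge t_0}\omega_i\sum_{k=0}^2(1+i)^{2-k}\|\partial_t^ky_i\|,\qquad
|f|_M^*=\sum_i\sup_{t\ge t_0}\frac{1+i}{b_i}\,\omega_i\|f_i\|.$$
Let $\cR$ be the right inverse of $\cL$ given by $\int_t^\infty\Gamma_if_i$ for $i\le1$, and by $\int_{t_0}^\infty G_if_i$ for $i\ge2$. In this step, constants do not depend on $t_0$ or $M$. We claim
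\begin{equation}\label{eq-R}
|\cR f|_M\le C|f|_M^*.
\end{equation}
For $i\le1$, the bound follows from \eqref{eq-kernels}, since $\omega_i$ is comparable to $e^{(\rho_i+\eta)\tau}$. For $i\ge2$, we have $0\le(\ln\omega_i)'\le\rho_i-b_i$, because $\delta_i\ge2\eta$. Therefore
\begin{align*}
\int_{t_0}^\infty e^{-\rho_i|t-s|}\frac{\omega_i(t)}{\omega_i(s)}\,b_i(s)\,ds
&\le\int_{t_0}^tb_i(s)e^{-\int_s^tb_i}\,ds+\int_t^\infty\rho_ie^{-\rho_i(s-t)}\,ds\\
&\le2.
\end{align*}
With \eqref{eq-kernels}, this bounds the contributions of $k=0,1$ to $|\cR f|_M$. The contribution of $k=2$ is bounded by using the equation and $b_i\le1+i$. This proves \eqref{eq-R}.

We next estimate $\cN$. Note that
$$\frac{1+i}{b_i}\le\frac1\eta\min\{1+i,e^\tau\}.$$
The first bound handles $F$, since the norm with weights $(1+i)\omega_i$ is submultiplicative. The second handles $\cQ$. Indeed, by Lemma \ref{lem-raise}, $\cQ_{mk}$ maps $\E_j$ to modes $i\le j+m-2$, and for these
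$$e^\tau e^{-mt}\omega_i\le e^{-mt_0}\omega_j.$$
For $\cQ\xi$ we have $i\le m-2$, and then $e^\tau e^{-mt}\omega_i\le e^{-mt_0}$. By \eqref{eq-Q}, we get $|\cN(0)|_M^*\le Ce^{-t_0}$ and, for small $r$,
\begin{equation}\label{eq-Lipschitz}
|\cN(y)-\cN(y')|_M^*\le C(r+e^{-t_0})|y-y'|_M\quad\text{if }|y|_M,|y'|_M\le r.
\end{equation}

The expansion of $\varphi$ has no exponents below $2$, since $X_1=0$, $\rho_2>2$, and $\cQ_{1k}\E_0=0$. For $M=1$ we have $\omega_i\le e^{3\tau/2}$. Hence $|\varphi|_1\to0$ as $t_0\to\infty$. By \eqref{eq-R} and \eqref{eq-Lipschitz}, $Y=\varphi-\cR\cN(\varphi)$ also satisfies $|Y|_1\to0$. Since $\cL Y=0$ and $|Y|_1<\infty$, we have $Y=\sum_{i\ge2}Z_i\psi_i^+$ with $Z_i\in\E_i$. Both $|Y|_1$ and $|Y|_\infty$ are comparable to $\sum(1+i)^2\|Z_i\|e^{-\rho_it_0}$. So $|Y|_\infty\to0$ as well.

Fix $r$ small and then $t_0$ large. The map $y\mapsto Y+\cR\cN(y)$ is a contraction of $\{|y|_1\le r\}$, with the fixed point $\varphi$. It is also a contraction of the smaller ball $\{|y|_\infty\le r\}$ in the corresponding norm. The two fixed points agree, so $|\varphi|_\infty\le r$. This implies $\varphi\in\cK_\eta^2$.

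{\it Step 2. We subtract a solution with finitely many nonzero data.} A function $f$ lies in $\cK_\ell$ if and only if
$$[f]_\ell=\sum_i\sup_{t\ge t_1}e^{(i+\ell)(t-t_1)}\|f_i\|$$
is finite for large $t_1$, and then $[f]_\ell\to0$ as $t_1\to\infty$. By Lemma \ref{lem-product}, $[ff']_{\ell+\ell'}\le[f]_\ell[f']_{\ell'}$. By \eqref{eq-Q} and Lemma \ref{lem-raise}, $\cQ\cK_\ell^2\subset\cK_{\ell+2}$.

Let $I$ be as in Lemma \ref{lem-divisors}. Theorem \ref{thm-construction} gives a normalized solution $\varphi^*$ with data $X_1,\ldots,X_I,0,0,\ldots$. Set $w=\varphi-\varphi^*$. Then $w\in O_{\rho_I}$ by Lemma \ref{lem-formal}, and $w\in\cK_\eta^2$ by Step 1. Moreover,
$$\cL w=f:=Bw-\cQ w,\qquad B=\sum_{k\ge2}F_k\sum_{l=0}^{k-1}\varphi^l(\varphi^*)^{k-1-l}\in\cK_\eta.$$

Suppose $w\in\cK_\ell^2$. Then $f\in\cK_{\ell+\eta}$. We show that $w\in\cK^2_{\ell'}$ for $\ell'=\min\{\ell+\eta,\delta_I\}$. For $i\le I$, the required bound holds because $i+\ell'\le\rho_I$. For $i>I$, write
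$$w_i(t)=Z_i\psi_i^+(t)+\int_{t_1}^\infty G_i(t,s)f_i(s)\,ds.$$
Since $\rho_i-(i+\ell')\ge\delta_{I+1}-\delta_I>0$, the integral and its first two derivatives are bounded by $C^ie^{-(i+\ell')t}$. Evaluation at $t=t_1$ gives $\|Z_i\|\le C^i$. Thus $w\in\cK_{\ell'}^2$. After finitely many repetitions, we reach $w\in\cK^2_{\delta_I}$ and $f\in\cK_{\delta_I+\eta}$.

{\it Step 3. We read off the data.} Let $i>I$. Since $\delta_I+\eta>a>\delta_i$, \eqref{eq-kernels} gives
$$\Big\|\int_t^\infty\Gamma_i(t,s)f_i(s)\,ds\Big\|\le C^ie^{-(i+\delta_I+\eta)t}=o(e^{-\rho_it}).$$
The difference between $w_i$ and this integral decays and is annihilated by $L_i$, so it lies in $\psi_i^+\E_i$. It is therefore the term of type $(\rho_i,i)$ in the expansion of $w$. That term has the value $X_i$ at $t=0$, and hence
$$X_i\psi_i^+(t)=w_i(t)-\int_t^\infty\Gamma_i(t,s)f_i(s)\,ds.$$
Evaluating at one large $t$, independent of $i$, we obtain $\|X_i\|\le C^i$.
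\end{proof}

\subsection{Classification of Solutions}

\begin{proof}[Proof of Theorems \ref{thm-convergence} and \ref{thm-parametrization}]
Recall that $\sum|x|^iX_i(\theta)$ is the expansion of a harmonic germ if and only if $\|X_i\|\le C^i$ for some $C$.

Let $u$ be a solution with the leading term $\xi$ and the expansion $\Phi$. Normalize it by Proposition \ref{prop-normal}. The normalized expansion is analytic by Theorems \ref{thm-data} and \ref{thm-construction}. By Lemma \ref{lem-change}, so is $\Phi$. The sum of $\Phi$ is a solution with the expansion $\Phi$, and it equals $|x|^au-\xi$ by Proposition \ref{prop-asymptotic}. This proves Theorem \ref{thm-convergence}.

The analyticity of $\Phi$ gives $\|X_i\|\le C^i$, so $H_u$ is a harmonic germ. By Lemma \ref{lem-formal} and Proposition \ref{prop-asymptotic}, $H_u$ determines the germ of $u$.

Conversely, let $H=\sum_{i\ge1}|x|^iX_i$ be a harmonic germ, and let $\Phi$ be the formal solution of \eqref{eq-main} with data $X_i$. Its normalization $\widetilde\Phi$ has $\widetilde X_i=X_i$ for $i>I$, by Lemma \ref{lem-levels}(i) applied to $\widetilde\Phi$. By Theorem \ref{thm-construction} and Lemma \ref{lem-change}, $\widetilde\Phi$ and $\Phi$ are analytic. The sum of $\Phi$ yields a solution $u$ with $H_u=H$.
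\end{proof}

\section{Logarithmic Terms}\label{sec-log}

In this section, we determine when positive powers of $t$ can appear.

\begin{proof}[Proof of Theorem \ref{thm-log}]
By Lemma \ref{lem-change}, it suffices to prove (i) and (ii) for a normalized $\Phi$. By \eqref{eq-recursion} and Lemma \ref{lem-inverse}(ii), we need only show that no term of $\cN(\Phi)$ has $\ell=\delta_i$.

{\it Step 1. We prove (i).} Call a term {\it good} if either $\ell\ge2$, or $i\ge2$ and $\ell\ge\delta_i$. Call it {\it strictly good} if moreover $\ell>\delta_i$. For $n\le6$ we have $\delta_i<a\le2$, so all terms with $\ell\ge2$ are strictly good.

The terms $X_i\psi_i^+$, $i\ge2$, are good. The operator $\cQ$ maps $\xi$ and good terms to terms with $\ell\ge2$. A term in the product of two good terms has $\ell\ge2$, unless $i=i_1+i_2$ and $\ell_1,\ell_2<2$. In that case, $i_1,i_2\ge2$ and $\ell\ge\delta_{i_1}+\delta_{i_2}>\delta_i$, by Lemma \ref{lem-Floquet}(iv). By induction, all terms of $\Phi$ are good and all terms of $\cN(\Phi)$ are strictly good.

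{\it Step 2. We prove (ii).} The numbers $\delta_i$ depend only on $n$ and $m=\min\xi\in(0,m_*]$, where $m_*$ is the constant solution. The period $T$ is analytic in $m\in(0,m_*)$ and tends to $2\pi/\sqrt{n-2}$ as $m\to m_*$. The trace of the monodromy matrix of $L_i$ is $2\cosh(\rho_iT)$. So each $\delta_i$ is analytic on $(0,m_*)$ and continuous on $(0,m_*]$.

We claim that $\delta_2\to a$ as $m\to0$; compare \cite{MP}. The periodic function $r=-(\psi_2^+)'/\psi_2^+$ has mean $\rho_2>0$. By \eqref{eq-Riccati} and $V<(a+2)^2$, we have $r'<0$ at any zero of $r$. So $r$ has no zeros, and $0<r\le a+2$. Averaging \eqref{eq-Riccati} gives
$$(a+2)\rho_2\ge\overline{r^2}=(a+2)^2-\overline V.$$
As $m\to0$, the orbit of $\xi$ approaches the homoclinic loop of \eqref{eq-Fowler}. Thus $T\to\infty$, while the time per period spent in $\{\xi\ge\epsilon\}$ stays bounded for each $\epsilon>0$. Hence $\overline V\to0$, and the claim follows. By monotonicity, $\delta_i\to a$ for every $i\ge2$.

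By Lemma \ref{lem-levels}(ii), logarithms require $\delta_i\in\cS'$ for some $i\ge2$. This is one of the countably many relations
$$\delta_i=2k+\delta_{j_1}+\cdots+\delta_{j_l},\qquad j_1,\ldots,j_l\ge2,\quad k\ge1\text{ or }l\ge2.$$
If such a relation held for all $m$, then $a=2k+la$. This forces $l=0$ and $\delta_i=2k=a$, which is false. By analyticity, each relation holds for at most countably many $m$.

{\it Step 3. We construct the examples.} By Step 2, $\rho_2$ takes every value in $[\sqrt{n+2},(n+2)/2)$. This interval contains $4$ if $7\le n\le14$. If $n\ge15$, it lies above $4$ and has length greater than $2$. So for $n\ge7$ we can choose $\xi$ such that $\rho_2$ is an even integer $N\ge4$.

Let $D=\operatorname{diag}(1,-1,0,\ldots,0)$, $P=\operatorname{Id}-\theta\otimes\theta$, and
$$k(x)=|x|^N\Big(PDP-\frac{\operatorname{tr}(PDP)}{n-1}P\Big),\qquad g=\exp k.$$
Then $k$ is a nonzero homogeneous polynomial with values in symmetric matrices, $kx=0$, and $\operatorname{tr}k=0$. Hence $g$ is analytic, $x$ is a system of normal coordinates, $\det g=1$, and $\Delta_g=\Delta$ on radial functions. Also $R_g=\sum\partial_j\partial_lk_{jl}+O(|x|^{2N-2})$. For a nonzero radial function $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi\ge0$, integration by parts gives
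$$\int\chi\,(Dx\cdot x)\sum\partial_j\partial_lk_{jl}=2\int\chi\operatorname{tr}(kD)=2\int\chi\,|x|^{-N}|k|^2>0.$$
So, for the Yamabe equation of $g$, the series $\cQ\xi=-\frac{n-2}{4(n-1)}|x|^2R_g\xi$ starts at the exponent $N$. Its term of type $(N,2)$ is $e^{-Nt}\xi Y$ with $Y\in\E_2\setminus\{0\}$.

By Theorem \ref{thm-parametrization}, there is a solution with $X_1=0$. By \eqref{eq-recursion}, its expansion has no exponents below $N=\rho_2$, and $L_2\Phi_{N,2}=-e^{-Nt}\xi Y$. Since $\overline{p_2^-\xi}>0$, Lemma \ref{lem-inverse}(i) shows $c_{\rho_21}\neq0$.
\end{proof}

\section{Divergence of the Expansions}\label{sec-divergence}

In this section, we assume $\nabla K(0)\neq0$. Let $\mathscr C=\{\zeta\in\mathbb C^n:\zeta\cdot\zeta=0\}$, and regard spherical harmonics as homogeneous harmonic polynomials. For $X\in\E_j$ and $Y\in\E_k$, the polynomial $XY-\Pi_{j+k}(XY)$ is divisible by $x\cdot x$. Hence
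\begin{equation}\label{eq-null}
\Pi_{j+k}(XY)(\zeta)=X(\zeta)Y(\zeta)\quad\text{for }\zeta\in\mathscr C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-divergence}]
The existence assertion follows from (i), (ii), and Proposition \ref{prop-finite}. To prove (i) and (ii), let $u$ be a solution whose expansion does not diverge. By periodicity,
\begin{equation}\label{eq-bounded}
\sup|c_{\mu q}|\le C^\mu\quad\text{for all }\mu,q.
\end{equation}
Apply Proposition \ref{prop-normal}(i). From now on, $K$ and $\Phi$ refer to the resulting equation, whose operator is adapted. By Lemma \ref{lem-levels}(i), the data $X_j$ with $j>I$ are unchanged.

{\it Step 1. We restrict the expansion to a line in $\mathscr C$.} Fix $\zeta\in\mathscr C$ with $|\zeta|<1$. Replace each term $e^{-\mu t}\sum t^qP_q(t)$ of type $(\mu,i)$ by
$$e^{-\ell t}z^i\sum_qs^qP_q(t)(\zeta),$$
where $s$ and $z$ are new variables. Let $v(t,s,z)$ be the power series in $z$ obtained from the terms of $\xi+\Phi$ of level $0$. For a fixed $j>I$, let $w(t,s,z)$ be obtained from the terms of level $\delta_j$.

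Set $\partial=\partial_t+\partial_s$, $D=2z\partial_z+a-\partial$, and $\kappa(z)=K(z\zeta)$. The operator $\partial_t^2+\Delta_\theta-a^2$ becomes
$$(\partial-z\partial_z)^2-(z\partial_z+a)^2=-(\partial+a)D.$$
All levels of $\Phi$ lie in $\cS\cup\{0\}$, and $0,\delta_j\notin\cS'$. So $\cQ$ does not contribute at the levels $0$ and $\delta_j$. A product contributes there only through its component of top spherical degree, and only if at most one factor has positive level. By \eqref{eq-null},
\begin{equation}\label{eq-restricted}
(\partial+a)Dv=c_n\kappa v^p,\qquad(\partial+a)Dw=c_np\,\kappa v^{p-1}w.
\end{equation}
For the same reason, $v$ and $w$ are $J(z\zeta)^{1/2}$ times the corresponding series formed from \eqref{eq-expansion}. By \eqref{eq-bounded}, the coefficients of $z^is^q$ in $v$ and $e^{\delta_jt}w$ are bounded by $C^{i+1}$, uniformly in $t\in\R$ and $\zeta$.

We will use the following observation. Consider a series of this form, of level $\ell$, which solves the linear equation in \eqref{eq-restricted} and starts at $z^i$, $i\ge1$. Its first coefficient corresponds to a term in $\operatorname{Ker}L_i$. {\it Hence $\ell=\delta_i$, and that coefficient is a multiple of $e^{-\ell t}p_i^+$.} The same applies, with $\ell=0$, to the difference of two solutions of the nonlinear equation that begin with $\xi$. In particular, by Lemma \ref{lem-levels}(i),
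$$w=X_j(\zeta)e^{-\delta_jt}p_j^+z^j+O(z^{j+1}).$$

{\it Step 2. We eliminate the derivative in $s$.} Put $S=z\kappa^{-1}D$ and $U=zv^{p-1}$. The operator $S$ commutes with $\partial_t$ and $\partial_s$, and \eqref{eq-restricted} becomes
$$(\partial+a)Sv=c_nUv,\qquad\mathcal Mw:=(\partial+a)Sw-c_npUw=0.$$
The operator $S'=S-az/\kappa$ is a derivation. Since $(p-1)a=2$,
\begin{equation}\label{eq-U}
S'U=(p-1)U\,\frac{Sv}v.
\end{equation}
Thus $S(Uv)=pU\,Sv$, and so $\mathcal M(Sv)=0$. Also $\mathcal M(\partial_sv)=0$.

We have $Sv=(a\xi-\xi')z+O(z^2)$. Next, $L_1\Phi_{1,1}=-c_ne^{-t}\xi^p\,\nabla K(0)\cdot\theta$. Lemmas \ref{lem-inverse}(i) and \ref{lem-Floquet}(ii) give
$$\partial_sv=\gamma(a\xi-\xi')z+O(z^2),\qquad\gamma=c_\xi\,\nabla K(0)\cdot\zeta,$$
with a constant $c_\xi>0$. Let $Z=\partial_s-\gamma S$. Then $\mathcal MZv=0$ and $Zv=O(z^2)$, so $Zv=0$ by the observation in Step 1. By \eqref{eq-U}, $(\partial_s-\gamma S')U=0$. Hence $Z$ commutes with $\mathcal M$. Since $Zw=O(z^{j+1})$, the same observation gives $Zw=0$.

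These identities show by induction that the coefficients of $z^i$ in $v$ and $w$ have degree at most $i$ in $s$. So, for each fixed $s\in\mathbb C$, the series $v$ and $e^{\delta_jt}w$ converge for small $z$, uniformly in $t\in\R$. Moreover, $\operatorname{Ker}Z$ is invariant under $S$, and on it $S$ coincides with
$$S_0=zk^{-1}D_0,\qquad k=\kappa+\gamma z,\quad D_0=2z\partial_z+a-\partial_t.$$
Therefore
\begin{equation}\label{eq-reduced}
\begin{aligned}
(\partial_t+a+\gamma S_0)S_0v&=c_nUv,\\
(\partial_t+a+\gamma S_0)S_0w&=c_npUw.
\end{aligned}
\end{equation}
Here $s$ is only a parameter. We fix $\gamma_0>0$ so small that $\mathscr C_0=\{\zeta\in\mathscr C:|\zeta|<1,\ |\gamma|>\gamma_0\}$ is nonempty, and take $\zeta\in\mathscr C_0$.

{\it Step 3. We prove (i).} Let $\xi$ be constant and $s=0$. Then $v$ depends only on $z$, and $c_n\xi^{p-1}=a^2$. The functions $y=c_nU/a^2$ and $\phi=S_0v/(av)$ are holomorphic near $0$ and have the form $z+O(z^2)$. So $\phi$ is a holomorphic function of $y$. As in \eqref{eq-U}, the derivation $S_0-az/k$ sends $y$ to $2y\phi$. The first equation in \eqref{eq-reduced} becomes
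$$\phi=y-\gamma\Big(1+\frac ya\frac d{dy}\Big)\phi^2.$$
Writing $\phi=\sum_{N\ge1}(-\gamma)^{N-1}\phi_Ny^N$, we get $\phi_1=1$ and
$$\phi_N=\Big(1+\frac Na\Big)\sum_{l=1}^{N-1}\phi_l\phi_{N-l}\ge\frac Na\,\phi_{N-1}>0.$$
The radius of convergence is zero, which is a contradiction.

{\it Step 4. We prove (ii).} Let $\xi$ be nonconstant. Fix once and for all one solution whose expansion does not diverge, and let $v^*$ be its series from Step 1. The coefficients of $z$ in $v$ and $v^*$ differ by a multiple of $a\xi-\xi'$. Since $\gamma\neq0$, there is $s_0\in\mathbb C$ such that $v(t,s+s_0,z)-v^*(t,s,z)=O(z^2)$. By Step 1, this difference vanishes. We set $s=s_0$. Then
$$c_np\,kv^{p-1}=V+\sum_{m\ge1}V_m(t)z^m,\qquad k^{-1}=\sum_{m\ge0}\beta_mz^m,$$
where $\beta_0=1$ and $|V_m|+|\beta_m|\le R^m$ for $m\ge1$. The constant $R$ is independent of $u$, $j$, and $\zeta\in\mathscr C_0$. Here and below, $|\cdot|$ denotes the supremum over $t\in\R$.

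Suppose $X_j(\zeta)\neq0$. Write
$$w=e^{-\delta_jt}\sum_{N\ge j}w_Nz^N,\qquad D_0w=e^{-\delta_jt}\sum_{N\ge j}y_Nz^N,$$
with $w_N=y_N=0$ for $N<j$. The coefficients are periodic, and $y_N=(\alpha_N-\partial_t)w_N$ with $\alpha_N=2N+a+\delta_j$. Thus $|w_N|\le|y_N|/\alpha_N$, $\overline{y_N}=\alpha_N\overline{w_N}$, and $y_j\neq0$. Multiplying the second equation in \eqref{eq-reduced} by $k/z$, we obtain
$$y_N'+(a-\delta_j)y_N-Vw_N=f_N,$$
where
$$f_N=-\gamma\sum_{m\ge0}\beta_m(\alpha_N-\partial_t)y_{N-1-m}+\sum_{m\ge1}V_mw_{N-m}.$$
Let $\epsilon_j=a-\delta_j+|V|/(2j)$, which tends to zero as $j\to\infty$. Then
\begin{equation}\label{eq-mean}
|y_N'-f_N|\le\epsilon_j|y_N|,\qquad|\overline{f_N}|\le\epsilon_j|y_N|.
\end{equation}

We claim that there is $j_0>I$, depending only on $\xi$, $R$, and $\gamma_0$, such that, for $N\ge j\ge j_0$,
\begin{equation}\label{eq-growth}
|y_N'|\le3\epsilon_j|y_N|,\qquad|y_N|\ge N|y_{N-1}|.
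\end{equation}
This holds for $N=j$, since $f_j=0$. Let $N>j$ and assume it for smaller indices. Then $|y_{N-1-m}|\le j^{-m}|y_{N-1}|$ and $|y_{N-1}-\overline{y_{N-1}}|\le3\epsilon_jT|y_{N-1}|$. For $j\ge2R$, the formula for $f_N$ gives
$$\big|f_N+\gamma\alpha_N\overline{y_{N-1}}\big|\le C(\epsilon_j+j^{-1})\,|\gamma|\,\alpha_N|y_{N-1}|,$$
with $C$ depending only on $\xi$, $R$, and $\gamma_0$. If $j_0$ is large, it follows that $|f_N|\le2|\overline{f_N}|$ and $|\overline{f_N}|\ge\gamma_0N|y_{N-1}|$. We may also assume $\epsilon_j\le\gamma_0$ and $6\epsilon_jT\le1$. Then \eqref{eq-mean} implies \eqref{eq-growth} for $N$.

By \eqref{eq-growth},
$$|w_N|\ge\frac{|\overline{y_N}|}{\alpha_N}\ge\frac{|y_N|}{2\alpha_N}\ge\frac{N!}{j!}\,\frac{|y_j|}{2\alpha_N}.$$
This contradicts the convergence of $w$. Hence $X_j$ vanishes on $\mathscr C_0$ for every $j\ge j_0$. The set $\mathscr C_0$ is open in $\mathscr C$, and the polynomial $x\cdot x$ is irreducible for $n\ge3$. So $x\cdot x$ divides the harmonic polynomial $X_j$, and therefore $X_j=0$.
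\end{proof}

\end{document}
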